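\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\backslash}

\title{Beauville surfaces, alternating groups and cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 20B15, 20D06, 20H10, 57M12}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garion and Penegini that almost
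all alternating groups, and under a parity condition almost all symmetric
groups, have Beauville structures of any two prescribed hyperbolic types.
The generators are obtained by attaching a bounded number of pieces to a
long cyclic covering of one Riemann surface. The argument is the same for
all types. It relies on classical results of Dickson, Jordan and Wielandt,
and uses neither the theorem of Liebeck and Shalev nor that of Everitt.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on two curves $C_1,C_2$ of genus at
least two, so that each map $C_i\to C_i/G$ is a covering of $\mathbb{P}^1$
with three branch points. When the diagonal action on $C_1\times C_2$ is
free, the quotient is a \emph{Beauville surface} of unmixed type. These
rigid surfaces were defined by Catanese \cite{Cat00}. Bauer, Catanese and
Grunewald \cite{BCG05,BCG06} studied them through the following condition
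on $G$.

\begin{defin}
For a tuple $T$ of elements of $G$, let $\Sigma(T)$ be the set of all
conjugates of powers of its entries. An \emph{unmixed Beauville structure}
on $G$ consists of two generating triples $T_i=(x_i,y_i,z_i)$ with
$x_iy_iz_i=1$ and $\Sigma(T_1)\cap\Sigma(T_2)=\{1\}$. The \emph{type} of a
triple is the list $(r,s,t)$ of the orders of its entries. It is
\emph{hyperbolic} if $1/r+1/s+1/t<1$.
\end{defin}

We reprove the following two Theorems of Garion and Penegini
\cite[Theorems 1.2 and 1.3]{GP}, which settled
\cite[Conjecture 7.18]{BCG06}.

\begin{theo}\label{thm.An}
Fix hyperbolic types $\tau_1$ and $\tau_2$. For every sufficiently large
$n$, the group $A_n$ has an unmixed Beauville structure $(T_1,T_2)$ in
which $T_i$ has type $\tau_i$.
\end{theo}

\begin{theo}\label{thm.Sn}
If each of $\tau_1$ and $\tau_2$ has at least two even entries, the same
is true of $S_n$.
\end{theo}

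Theorem~\ref{thm.An} contains Higman's Conjecture for triangle groups,
namely that a hyperbolic triangle group maps onto almost all alternating
groups. This is where the difficulty lies. Following work of Conder
\cite{Co80} and others, Everitt \cite{Ev} proved the Conjecture by
reducing it to several families and many exceptional cases, each with its
own coset diagrams. Liebeck and Shalev \cite{LS04} found a probabilistic
proof, based on estimates for the characters of $S_n$. The proof in
\cite{GP} applies their Theorem 1.9 to conjugacy classes with different
numbers of fixed points. We keep from \cite{GP} the idea of separating
the two triples by counting fixed points, but we construct the triples
directly.

The construction uses two coverings of the triangle orbifold: a Galois
covering $X$ of degree $N$, and a covering $Y$ of degree $1$ modulo $N$.
Attaching boundedly many copies of $Y$ to a $k$-fold cyclic covering of
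$X$ gives every large degree. To identify the monodromy group we pass to
$k=\infty$. There, commutators in $\pi_1(X)$ move only finitely many
points, and primitivity is easy to check. This yields $3$-cycles, and they
remain $3$-cycles for large finite $k$.

Several ingredients have precedents. Joining pieces of coprime degrees
along handles is Higman's plan, carried out in \cite{Co80,Ev} with handles
made of two fixed points; ours are closed geodesics. The final deduction
of primitivity from a cycle of prime length is also in \cite{Ev}. Wilton
\cite{Wi} and Buran \cite{Bu} obtain alternating quotients of free,
surface and right-angled Coxeter groups from coverings of prime degree
and elements of small support. Reduction onto $\PSL(2,p)$ is used as in
Long and Reid \cite{LR}, and embedding a geodesic by means of a congruence
quotient is in the spirit of Long \cite{Lo}. What we add is the uniform
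choice of $X$ and $Y$, and the use of the infinite cyclic covering to
treat all large degrees at once.

Section~\ref{sect.geom} describes how coverings are joined.
Section~\ref{sect.ram} contains the proofs.

\begin{rem}
We give no explicit bound for $n$, and we do not recover the statement of
\cite{LS04} about random generation. The separate results of \cite{GP} on
groups of Lie type are not considered here.
\end{rem}

\section{Geometrical Background on Branched Coverings}\label{sect.geom}

Since it costs nothing, we allow any number of branch points. Let
\[
\Ga=\langle c_1,\dots,c_d \mid c_1^{m_1}=\dots=c_d^{m_d}=c_1\cdots c_d=1\rangle,
\]
where $m_i\ge2$ and $\sum(1-1/m_i)>2$. For $d=3$ this says that
$(m_1,m_2,m_3)$ is hyperbolic. We realize $\Ga$ as a cocompact discrete
subgroup of $\PSL(2,\mathbb{R})$, acting on the upper half plane $\HH$
(see \cite{Bea}). Then $\OO=\Ga\bs\HH$ is a sphere with $d$ cone points.
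The element $c_i$ has order $m_i$, every element of finite order is
conjugate to a power of some $c_i$, and $\Ga$ contains a non-abelian free
group.

A right $\Ga$-set $\Om$ determines the orbifold covering
$(\Om\times\HH)/\Ga$ of $\OO$, where $(\om g,h)\sim(\om,gh)$. Every
covering arises in this way, and maps over $\OO$ correspond to
equivariant maps. If $o\in\HH$ has trivial stabilizer, then $\Om$ is the
fibre over the image of $o$, and $g\in\Ga$ acts on it by lifting a path
from $o$ to $go$. Such paths are taken to avoid the cone points.
Connected coverings correspond to transitive actions. The cycle lengths of
$c_i$ are the local degrees over the $i$-th cone point. We use the same
letter for a covering and its fibre; orbits, blocks and supports always
refer to the fibre.

\begin{defin}
Let $\ga\in\Ga$ be hyperbolic with axis $L$. A \emph{$\ga$-handle} in a
covering $\Om$ is an embedding $\langle\ga\rangle\bs U\to\Om$ over $\OO$,
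where $U$ is the neighbourhood of $L$ of some positive radius. The image
of $\langle\ga\rangle\bs L$ is the \emph{core} of the handle.
\end{defin}

Thus a point $\om\in\Om$ fixed by $\ga$ gives a $\ga$-handle provided that
\begin{equation}\label{eq.handle}
\om g=\om \ \text{ and }\ gU\cap U\neq\emptyset
\quad\Longrightarrow\quad g\in\langle\ga\rangle .
\end{equation}

Suppose that $\Om$ and $\Om'$ both have a $\ga$-handle. We \emph{join}
them by cutting along the two cores and gluing the left bank of each to
the right bank of the other, using the identification of both cores with
$\langle\ga\rangle\bs L$. The result is again a covering of $\OO$, and its
two seams are cores of $\ga$-handles. Its points correspond bijectively to
those of $\Om\sqcup\Om'$, and corresponding points have neighbourhoods
that are isomorphic over $\OO$. We record two consequences.

\begin{enumerate}
\item[(J1)] For finite coverings, the cycle type of each $c_i$ on the join
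is its cycle type on $\Om\sqcup\Om'$.
\item[(J2)] A lifted path that misses the cores is unchanged. As the cores
are compact, each $g\in\Ga$ acts as before on all but finitely many
points.
\end{enumerate}

\section{Ramification Structures for $A_n$ and $S_n$}\label{sect.ram}

\subsection{Theoretical Background -- Three Classical Theorems}

\begin{theo}[Dickson, see {\cite[II.8.27]{Hu}}]\label{thm.dickson}
For a prime $p>5$, every proper subgroup of the simple group $\PSL(2,p)$
is metabelian or isomorphic to $S_4$ or $A_5$.
\end{theo}

\begin{theo}[Jordan, Wielandt, see {\cite[Theorems 3.3A and 3.3D]{DM}}]
\label{thm.jordan}
Let $P$ be a primitive permutation group on a set $\Om$.
\begin{enumerate}
\item If $\Om$ is finite and $P$ contains a $3$-cycle, then $P$ contains
the alternating group on $\Om$.
\item If $\Om$ is infinite and $P$ contains a non-identity element of
finite support, then $P$ contains every $3$-cycle.
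\end{enumerate}
\end{theo}

\begin{theo}[see {\cite[Theorem 6.4]{FM}}]\label{thm.symp}
Let $X$ be a closed oriented surface of positive genus. Every symplectic
automorphism of $H_1(X,\ZZ)$ is induced by a homeomorphism. In particular,
if $a_1,b_1,a_2,b_2,\dots$ is a symplectic basis, then $a_1$ and $b_1$ are
represented by simple closed curves that cross exactly once.
\end{theo}

Dickson's Theorem is needed only for the following standard Lemma.

\begin{lem}\label{lem.red}
Let $E\subset\Ga\setminus\{1\}$ be finite and let $m\ge1$. For infinitely
many primes $p\equiv1\pmod m$ there is an epimorphism $\Ga\to\PSL(2,p)$
with the following property: each $g\in E$ has non-trivial image, and the
matrices of $g$ and of its image have their zeros in the same positions.
\end{lem}

\begin{proof}
Choose $h$ of infinite order in the second derived subgroup of $\Ga$, and
add $h^{60}$ to $E$. For each matrix in $E$, consider its entries and the
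difference of its diagonal entries. Let $R\subset\mathbb{C}$ be the ring
generated by the inverses of those of these numbers that are non-zero, the
entries of the $c_i$, and a primitive $m$-th root of unity.

By the Nullstellensatz, $R$ has a homomorphism to a number field, and
hence to a ring $\ZZ[\theta,1/b]$ with $\theta$ an algebraic integer and
$b$ a positive integer. The minimal polynomial of $\theta$ has a root
modulo infinitely many primes, so $R$ maps onto $\FF_p$ for infinitely
many $p>5m$. For these, the $m$-th cyclotomic polynomial has a root in
$\FF_p$, so $p\equiv1\pmod m$. Units of $R$ remain non-zero, so reduction
of entries has the stated property. It is onto by
Theorem~\ref{thm.dickson}, since every homomorphism to a metabelian group,
to $S_4$ or to $A_5$ kills $h^{60}$.
\end{proof}

\subsection{Beauville Structures and Ramification Structures}

The main Theorems follow from the next statement, which is proved in
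Sections~\ref{sect.pieces} and~\ref{sect.mono}.

\begin{theo}\label{thm.key}
Let $\eps\colon\Ga\to\{\pm1\}$ be a homomorphism and let $f\ge0$ be an
integer. There is a constant $F$ such that, for every sufficiently large
$n$, some homomorphism $\rho\colon\Ga\to S_n$ satisfies:
\begin{enumerate}
\item $\rho(\Ga)\supseteq A_n$ and $\sgn\circ\rho=\eps$;
\item $\rho(c_i)$ has order $m_i$ for every $i$;
\item every element of prime order in one of the groups
$\langle\rho(c_i)\rangle$ has more than $f$ and at most $F$ fixed points.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorems~\ref{thm.An} and~\ref{thm.Sn}]
For $A_n$ take $\eps$ trivial on both triangle groups. For $S_n$ let
$\eps$ send two generators of even order to $-1$ and the remaining one to
$1$. Apply Theorem~\ref{thm.key} to the group of type $\tau_1$ with $f=0$,
obtaining a constant $F_1$, and then to the group of type $\tau_2$ with
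$f=F_1$. For large $n$ the images of the generators are generating triples
$T_1,T_2$ of the required group, with product $1$ and types
$\tau_1,\tau_2$.

The set $\Sigma(T_1)\cap\Sigma(T_2)$ is closed under powers. If it were
not $\{1\}$, it would contain an element of prime order. That element
would have both at most $F_1$ and more than $F_1$ fixed points.
\end{proof}

The length of the tuples played no role, so we also recover the extension
to ramification structures given in \cite{GP}.

\begin{cor}
Let $\tau_1,\tau_2$ be finite lists of integers $m\ge2$, each satisfying
$\sum(1-1/m)>2$. For large $n$, the group $A_n$ has generating tuples
$T_1,T_2$ with product $1$, of types $\tau_1,\tau_2$, such that
$\Sigma(T_1)\cap\Sigma(T_2)=\{1\}$. So does $S_n$, if each list has at
least two even entries.
\end{cor}

\subsection{The Coverings $X$ and $Y$}\label{sect.pieces}

Apply Lemma~\ref{lem.red} to the non-trivial powers of the $c_i$. We
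obtain a torsion-free normal subgroup $K$ such that $G=\Ga/K$ is a
non-abelian finite simple group. Put $N=|G|$, and note that $N$ is
divisible by $2$ and by every $m_i$. Then $X=K\bs\HH$ is a closed surface
of genus at least two. Write $K'$ for the commutator subgroup of $K$, so
that $K/K'=H_1(X,\ZZ)$.

In the next Lemma the base point $o$ is placed over the crossing point of
the two curves, so that they become elements of $K=\pi_1(X)$.

\begin{lem}\label{lem.X}
There are simple closed curves $\ga,\be$ on $X$ that cross exactly once,
with $\ga$ a geodesic, and an epimorphism $\phi\colon K\to\ZZ$, such that:
\begin{enumerate}
\item $\phi(\ga)=\phi(\be)=0$ and $\eps(\ga)=1$;
\item the stabilizer in $\Ga$ of the axis $L$ of $\ga$ is
$\langle\ga\rangle$;
\item some $u\in K$ has $\phi(u)=0$ and $\phi(gug^{-1})\ne0$ for all
$g\in\Ga\setminus K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=H_1(X,\ZZ)$. The elements of $G$ acting on $V$ as $\pm1$ form a
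normal subgroup. If this were $G$, then $G$, being perfect, would act
trivially, whereas $H_1(X,\QQ)^G=H_1(X/G,\QQ)=0$. So it is trivial. Hence
the $\pm1$-eigenspaces of the elements $g\ne1$ are finitely many proper
subspaces of $V\otimes\QQ$. Call a vector $a$ \emph{generic} if it lies in
none of them. Then $ga$ is not proportional to $a$ for any $g\ne1$.

The restriction of $\eps$ to $K$ factors through $V/2V$ and is trivial on
some non-zero class. This coset of $2V$ contains a generic vector.
Dividing it by an odd integer gives a primitive generic vector $a_1$ with
$\eps(a_1)=1$. Extend it to a symplectic basis $a_1,b_1,a_2,b_2,\dots$.
Replacing $a_2$ by $a_2+ta_1$ and $b_1$ by $b_1-tb_2$ keeps the basis
symplectic, and makes $a_2$ generic for all but finitely many $t\in\ZZ$.
We may therefore assume that $a_2$ is generic too.

Represent $a_1,b_1$ by curves $\ga,\be$ as in Theorem~\ref{thm.symp}.
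After an isotopy, $\ga$ is a geodesic and the crossing point does not lie
over a cone point. Let $\phi$ be the intersection number with $a_2$. Then
(1) holds.

If $g\in\Ga$ preserves $L$, then $g\ga g^{-1}=\ga^{\pm1}$. So
$ga_1=\pm a_1$, and $g\in K$. The stabilizer of $L$ in $K$ is infinite
cyclic, and $\ga$ generates it because $a_1$ is primitive. This proves (2).

For $g\notin K$, the map $u\mapsto\phi(gug^{-1})$ is the intersection
number with $g^{-1}a_2$. It is not proportional to $\phi$, so it does not
vanish on the whole lattice $a_2^{\perp}$. There are only $N-1$ such maps,
and a lattice is not a finite union of subgroups of smaller rank. This
proves (3).
\end{proof}

Since $\ga$ is simple, it is the core of a $\ga$-handle in $X$.

\begin{lem}\label{lem.Y}
There is a covering $Y$ of degree $D\equiv1\pmod N$ that has a
$\ga$-handle, such that $\Ga$ acts on $Y$ through a non-abelian simple
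group and $K'$ acts transitively.
\end{lem}

\begin{proof}
Conjugate $\Ga$ in $\PSL(2,\mathbb{R})$ so that $\ga$ is diagonal. A matrix
then preserves $L$ exactly when it is monomial, that is, diagonal or
antidiagonal. Let $U$ be the $1$-neighbourhood of $L$. As $\Ga$ is discrete
and $\langle\ga\rangle\bs\overline U$ is compact, the elements
$g\in\Ga\setminus\langle\ga\rangle$ with $gU\cap U\ne\emptyset$ form
finitely many double cosets
$\langle\ga\rangle g_i\langle\ga\rangle$. By Lemma~\ref{lem.X}(2), no
$g_i$ is monomial.

Lemma~\ref{lem.red} gives a prime $q\equiv1\pmod{2N}$ and an epimorphism
$\Ga\to\PSL(2,q)$ under which $\ga$ stays diagonal and no $g_i$ becomes
monomial. Let $Y$ be the set of two-element subsets of
$\mathbb{P}^1(\FF_q)$. It is a transitive $\Ga$-set of size
\[
D=q\cdot\frac{q+1}{2}\equiv1\pmod N .
\]
The stabilizer of $\om=\{0,\infty\}$ in $\PSL(2,q)$ consists of the
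monomial matrices. So $\om$ is fixed by $\ga$ and by no element of the
double cosets above, which is condition \eqref{eq.handle}.

Finally, the image of $K$ is a normal subgroup of $\PSL(2,q)$ of index at
most $N<q$. Hence $K$, and with it $K'$, maps onto this simple group.
\end{proof}

To control signs we also use $Y_0=Y\times\eps(\Ga)$, with the diagonal
action. It has degree $eD$, where $e=|\eps(\Ga)|\le2$. It is connected,
because $\ker\eps$ maps onto $\PSL(2,q)$. Since $\eps(\ga)=1$, the point
$(\om,1)$ gives a $\ga$-handle.

Every $g\in\Ga$ acts on $X$ and on $Y$ as an even permutation, since these
actions factor through perfect groups. On $Y_0$ its sign is $\eps(g)$,
because exchanging the two halves of $Y\times\{\pm1\}$ takes $D$
transpositions and $D$ is odd.

\subsection{The Coverings $M_k$ and their Monodromy}\label{sect.mono}

Let $X_k$ be the cyclic covering of $X$ with group $\phi^{-1}(k\ZZ)$, and
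let $X_\infty$ be the one with group $K_0=\ker\phi$. Since $\phi(\ga)=0$,
the curve $\ga$ lifts to disjoint cores $\ga_i$ of $\ga$-handles, indexed
by $\ZZ/k\ZZ$ or $\ZZ$ according to the deck group. Since $\phi(\be)=0$,
each $\ga_i$ is crossed once by a closed lift $\be_i$ of $\be$ that misses
the other cores.

Fix $j\ge1$. For $j<k\le\infty$, define $M_k$ by joining to $X_k$ a copy of
$Y_0$ along $\ga_0$ and a copy of $Y$ along each of $\ga_1,\dots,\ga_j$.
The curves $\be_i$ show that $X_k$ stays connected when it is cut along
$\ga_0,\dots,\ga_j$. Every component of a cut copy of $Y$ or $Y_0$ is glued
to it, so $M_k$ is connected.

We regard the $\Ga$-set $X_\infty$ as a cofinite subset of $M_\infty$. By
(J2), the two actions of any given $g\in\Ga$ agree on all but finitely
many points.

\begin{lem}\label{lem.trans}
The group $K'$ acts transitively on $M_\infty$, by permutations of finite
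support.
\end{lem}

\begin{proof}
The group $K'$ is normal in $\Ga$ and contained in $K_0$, so it acts
trivially on $X_\infty$. Its elements therefore have finite support on
$M_\infty$. Let $\Om$ be the set of its orbits. This is a transitive
$\Ga$-set, and we have a covering map $\pi\colon M_\infty\to\Om$.

Consider the two seams created at $\ga_1$, and let $\om_1,\om_2$ be their
points corresponding to $o\in L$. The curve $\be_1$ now runs from one seam
to the other, so with suitable numbering $\om_1\be=\om_2$. Choose a path in
the cut surface $X_\infty$ from $\om_1$ to the point
$\ga_{j+1}\cap\be_{j+1}$. It projects to a loop in $X$, so it represents
some $h\in K$. The curve $\be_{j+1}$ has not been cut, so $\be$ fixes
$\om_1h$. Therefore
\[
\om_2=\om_1\,h\be^{-1}h^{-1}\be\in\om_1K' .
\]

The two handles at these seams, followed by $\pi$, are thus maps
$\langle\ga\rangle\bs U\to\Om$ over $\OO$ that agree at $o$ (for a thin
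enough $U$). By uniqueness of lifts they coincide. Hence the restriction of
$\pi$ to the cut copy of $Y$ matches along its two banks, and defines a
covering map $Y\to\Om$. Since $K'$ is transitive on $Y$ and trivial on
$\Om$, the set $\Om$ is a single point.
\end{proof}

\begin{lem}\label{lem.prim}
The action of $\Ga$ on $M_\infty$ is primitive.
\end{lem}

\begin{proof}
Consider a system of blocks. If the blocks are infinite, a permutation of
finite support preserves each of them, and Lemma~\ref{lem.trans} shows
that there is only one. So assume that the blocks are finite. We show that
they are single points.

The $K$-orbits on $X_\infty=K_0\bs\Ga$ are the $N$ sets $K_0\bs Kg$, which
we call \emph{sheets}. Each is a copy of $\ZZ$, on which $h\in K$ acts as
the translation by $\phi(ghg^{-1})$. Let $Z$ be the sheet with $g=1$.

The element $u$ of Lemma~\ref{lem.X}(3) fixes $Z$ pointwise and translates
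every other sheet non-trivially. Let $W$ be the set of points of
$M_\infty$ whose $u$-orbit is finite. Almost all points of $Z$ are still
fixed by $u$ in $M_\infty$, while a point far out on another sheet is
carried to infinity by $u$ or by $u^{-1}$. So $W$ differs from $Z$ by a
finite set. Moreover $W$ is a union of blocks, since a power of $u$ that
fixes a point permutes the finite block containing it.

Now take $v\in K$ with $\phi(v)=1$. The set $Z'$ of those $z\in Z$ for
which $zv=z+1$ in $M_\infty$ is cofinite in $Z$. Choose $a\in Z$ with
$a+i\in W\cap Z'$ for all $i\ge0$, and let $B$ be its block. No positive
power of $v$ preserves $B$, because $a$ has an infinite $v$-orbit. So the
blocks $Bv^i$, $i\ge0$, are pairwise disjoint. They lie in $W$, as
$a+i\in Bv^i$. Since $W\setminus Z'$ is finite, they lie in $Z'$ from some
index $i_0$ on.

From that index on, they are the successive translates $B_0+i$, $i\ge0$,
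of the set of integers $B_0=Bv^{i_0}$. These translates can be pairwise
disjoint only if $|B_0|=1$.
\end{proof}

\begin{lem}\label{lem.alt}
For all sufficiently large finite $k$, the group induced by $\Ga$ on $M_k$
contains the alternating group.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem.trans} and~\ref{lem.prim} and
Theorem~\ref{thm.jordan}(2), $\Ga$ induces every $3$-cycle on $M_\infty$.
Fix $a\in M_\infty$. For each $i$, choose $w_i\in\Ga$ acting as a $3$-cycle
whose support contains $a$ and $ac_i$. On $X_\infty$, the element $w_i$
fixes almost all points and commutes with the deck group $\ZZ$. Hence it
acts trivially on $X_\infty$, and so on every $X_k$.

Represent the $w_i$ and the $c_i$ by paths of length at most $\ell$. By
(J2), on each $M_k$ with $k\le\infty$, the element $w_i$ moves only points
within distance $\ell$ of the attached pieces. The action of $w_i$ and
$c_i$ on such points is determined by the $2\ell$-neighbourhood of those
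pieces. For large $k$ this neighbourhood is the same in $M_k$ as in
$M_\infty$, because $X_\infty\to X_k$ is eventually injective on any
compact set. So $w_i$ also acts on $M_k$ as a $3$-cycle whose support
contains $a$ and $ac_i$.

Take a system of blocks of size at least two in $M_k$. Moving a block to
another one moves at least four points, so $w_i$ preserves every block.
Thus $a$ and $ac_i$ lie in the same block. This block is then preserved by
every $c_i$, so it is all of $M_k$. The action is therefore primitive, and
Theorem~\ref{thm.jordan}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.key}]
Let $j$ range over $f+1,\dots,f+N$. The degree of $M_k$ is
\[
n=kN+(j+e)D .
\]
Since $D\equiv1\pmod N$, every sufficiently large $n$ has this form, with
$j$ in the given range and $k$ large enough for Lemma~\ref{lem.alt}. Let
$\rho$ be the action on $M_k$. Its image contains $A_n$.

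As $K$ is normal and torsion-free, all cycles of $c_i$ on $X$ and on $X_k$
have length $m_i$. By (J1), $\rho(c_i)$ therefore has the same cycle type
as $c_i$ has on the disjoint union of $k$ copies of $X$, $j$ copies of $Y$
and one copy of $Y_0$. So its order is $m_i$ and its sign is $\eps(c_i)$,
which proves (1) and (2).

A power of $c_i$ of prime order fixes no point of $X$. It fixes at least
one point of $Y$, because its order divides $N$ and $D\equiv1\pmod N$. Its
number of fixed points on $M_k$ is thus at least $j>f$ and at most
$F=(f+N+2)D$. This proves (3).
\end{proof}

\begin{thebibliography}{BCG06}

\bibitem[BCG05]{BCG05} I. Bauer, F. Catanese, F. Grunewald,
\emph{Beauville surfaces without real structures}, in: Geometric methods
in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005, 1--42.

\bibitem[BCG06]{BCG06} I. Bauer, F. Catanese, F. Grunewald,
\emph{Chebycheff and Belyi polynomials, dessins d'enfants, Beauville
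surfaces and group theory}, Mediterr. J. Math. 3 (2006), 121--146.

\bibitem[Bea]{Bea} A. F. Beardon, \emph{The geometry of discrete groups},
Graduate Texts in Math. 91, Springer, 1983.

\bibitem[Bu]{Bu} M. Buran, \emph{Alternating quotients of right-angled
Coxeter groups}, arXiv:1906.00857.

\bibitem[Cat00]{Cat00} F. Catanese, \emph{Fibred surfaces, varieties
isogenous to a product and related moduli spaces}, Amer. J. Math. 122
(2000), 1--44.

\bibitem[Co80]{Co80} M. D. E. Conder, \emph{Generators for alternating and
symmetric groups}, J. London Math. Soc. 22 (1980), 75--86.

\bibitem[DM]{DM} J. D. Dixon, B. Mortimer, \emph{Permutation groups},
Graduate Texts in Math. 163, Springer, 1996.

\bibitem[Ev]{Ev} B. Everitt, \emph{Alternating quotients of Fuchsian
groups}, J. Algebra 223 (2000), 457--476.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

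\bibitem[GP]{GP} S. Garion, M. Penegini, \emph{New Beauville surfaces and
finite simple groups}, Manuscripta Math. 142 (2013), 391--408.

\bibitem[Hu]{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[LS04]{LS04} M. W. Liebeck, A. Shalev, \emph{Fuchsian groups,
coverings of Riemann surfaces, subgroup growth, random quotients and
random walks}, J. Algebra 276 (2004), 552--601.

\bibitem[Lo]{Lo} D. D. Long, \emph{Immersions and embeddings of totally
geodesic surfaces}, Bull. London Math. Soc. 19 (1987), 481--484.

\bibitem[LR]{LR} D. D. Long, A. W. Reid, \emph{Simple quotients of
hyperbolic $3$-manifold groups}, Proc. Amer. Math. Soc. 126 (1998),
877--880.

\bibitem[Wi]{Wi} H. Wilton, \emph{Alternating quotients of free groups},
arXiv:1005.0015.

\end{thebibliography}

\end{document}
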